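\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\low}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mp}{\operatorname{Mp}}
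\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[CM values of automorphic Green functions]{A direct proof of the Bruinier--Yang formula for CM values of automorphic Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Bruinier and Yang for the Archimedean height pairing of arithmetic Heegner divisors and CM cycles on orthogonal Shimura varieties. It applies to all even lattices. It does not appeal to the Siegel--Weil formula or to the general theory of Eisenstein series, and it evaluates no bad Euler factor and no intertwining operator.
\end{abstract}

\maketitle

\section{Introduction}

The Gross--Zagier formula \cite{GZ} expresses the canonical height of a Heegner point on a rational elliptic curve through the central derivative of an $L$-function. Bruinier and Yang \cite{BY} discovered that, for a suitable Green function, such a derivative is already visible at the Archimedean place, and that this holds on orthogonal Shimura varieties of every dimension. Their formula extends work of Schofer \cite{Scho} on CM values of Borcherds products. It led them to a new proof of the Gross--Zagier formula and to a conjecture on Faltings heights. Andreatta, Goren, Howard, and Madapusi Pera \cite{AGHM} later used the formula to prove many cases of that conjecture.

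The purpose of this paper is to give a simpler proof of the formula. We first state it, postponing the full definitions to the later sections.

\medskip

Let $L$ be an even lattice in a rational quadratic space $(V,Q)$ of signature $(n,2)$, with dual lattice $L'$ and Weil representation $\rho_L$. Put $H=\GSpin(V)$, and let $K\subset H(\A_f)$ be a compact open subgroup which preserves $L\otimes\hat\Z$ and acts trivially on $L'/L$. With $\D$ the space of oriented negative planes in $V(\R)$, these data define the Shimura variety
\[
X_K=H(\Q)\bs\big(\D\times H(\A_f)/K\big).
\]
The regularized theta lift $\Phi(z,h,f)$ of a harmonic weak Maass form $f\in H_{1-n/2,\bar\rho_L}$ is a Green function for a linear combination of Heegner divisors on $X_K$, see \cite{Bo}, \cite{Br}, \cite{BF}. We write $f^+$ for the holomorphic part of $f$, and $\xi(f)$ for the associated cusp form of weight $1+n/2$.

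A rational negative plane $U\subset V$ gives two points $z_U^\pm\in\D$, the torus $T=\GSpin(U)$, the group $K_T=K\cap T(\A_f)$, and the CM cycle
\[
Z(U)=T(\Q)\bs\big(\{z_U^\pm\}\times T(\A_f)/K_T\big)\longrightarrow X_K.
\]
It also gives the definite lattices $P=L\cap U^\perp$ and $N=L\cap U$. Let $\theta_P$ be the theta series of $P$, and let $L(g,U,s)$ be its Rankin convolution with a cusp form $g$. Let $E_N(\tau,s)$ be the Eisenstein series of weight $1$ attached to $N$, and let $\calE_N$ be the holomorphic part of its derivative at $s=0$. Finally, $\CT$ denotes the constant term of a $q$-series.

\begin{theorem}[Bruinier--Yang]
\label{thm:intro}
For every $f\in H_{1-n/2,\bar\rho_L}$ we have
\[
\frac12\Phi(Z(U),f)=\frac{2}{\vol(K_T)}\Big(\CT\langle f^+,\theta_P\otimes\calE_N\rangle-L'(\xi(f),U,0)\Big).
\]
\end{theorem}

The left hand side is the Archimedean height pairing. This is \cite[Theorem 1.2]{BY}, where the last term is printed with a plus sign. That sign is a known error, corrected in \cite[Theorem 3.2]{Eh}; see also \cite{BEY} and Remark \ref{rem:sign}. There is no condition on $n\geq 0$, on $L$, or on the discriminant of $N$, and $Z(U)$ may meet the singularities of $\Phi$.

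Stokes' theorem quickly reduces Theorem \ref{thm:intro} to the behavior of $E_N'(\tau,0)$ at the cusp and to the identity
\begin{equation}
\label{eq:key}
\low E_N'(\tau,0)=\Theta_N(\tau).
\end{equation}
Here $\low$ is the Maass lowering operator and $\Theta_N$ is the mean of the theta functions in the genus of $N$. The difficulty lies in these two inputs. In \cite{BY} one introduces a second Eisenstein series, of weight $-1$, and continues both series by the general theory. The second is identified with $2\Theta_N$ by the Siegel--Weil formula outside the range of convergence \cite{KR}, normalized by the Tamagawa measure. The behavior at the cusp is taken from the computations of Fourier coefficients in \cite{Ku2} and \cite{Scho}. The later treatments known to us, such as \cite{BEY} and \cite{VO}, take the same route. Ehlen \cite{Eh} evaluates $\Phi$ at individual CM points without the Siegel--Weil formula, but in terms of an unspecified harmonic preimage of a theta function. To recover Theorem \ref{thm:intro} from his result one still needs \eqref{eq:key}.

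We replace all of this by two elementary observations on the single series $E_N(\tau,s)$.
\begin{enumerate}
\item[(i)] A conic $Q(x)=m$ in $U$ is a principal homogeneous space under $\SO(U)$. By uniqueness of Haar measure, its singular series is therefore $C$ times the $m$-th coefficient of $\Theta_N$, for some $C$ independent of $m$ (Lemma \ref{lem:sing}).
\item[(ii)] In weight $\pm1$, the transformation law under $\tau\mapsto-1/\tau$ at the one point $\tau=e^{\pi i/3}$ can be solved for the constant term (Lemma \ref{lem:const}).
\end{enumerate}
We apply (ii) three times. It gives first the analytic continuation of $E_N(\tau,s)$, then the vanishing at $s=0$, and then the value of $C$, which is \eqref{eq:key}. Thus we never evaluate the constant term, the Euler factors at the bad primes, or the volume of the torus. Besides the transformation law of theta functions, we use only textbook facts, chiefly the finiteness of class numbers, $L(\chi,1)\neq0$, and the Hasse--Minkowski theorem for ternary forms.

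The individual tools have precedents. Observation (i) is Siegel's theorem \cite{Si} for binary forms with the constant left open, and reading local densities as orbital integrals is Weil's idea \cite{We}. Comparing the non-constant Fourier coefficients first, and disposing of the rest by automorphy, is also the strategy of \cite{KR}. Colmez \cite{Col} deduces the continuation of the constant term of an Eisenstein series from that of the other terms. The way in which each coefficient acquires a vanishing local factor is familiar from \cite{GZ}, \cite{Ku1}, and above all \cite{KRY}, where the expansion of Proposition \ref{prop:eis} is computed explicitly for prime discriminant. The concluding use of Stokes' theorem is that of \cite{BY}, which builds on \cite{Ku2}, \cite{Scho}, and \cite{BF}; we claim no novelty for it. Our contribution is to show that (i) and (ii) supply everything that step needs, for all lattices at once.

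Section \ref{sect:2} fixes notation. In Section \ref{sect:3} we prove \eqref{eq:key}, and in Section \ref{sect:4} we deduce Theorem \ref{thm:intro}. No result of \cite{BY} is used.

\section{Theta series and harmonic weak Maass forms}
\label{sect:2}

We write $\tau=u+iv\in\H$, $e(x)=e^{2\pi ix}$, $q=e(\tau)$, and $d\mu(\tau)=v^{-2}du\,dv$. Let $\Gamma=\SL_2(\Z)$, let $\Gamma_\infty$ be its upper triangular subgroup, and let $\calF_Y$ be the part $v\leq Y$ of the standard fundamental domain $\calF$. The operator
\[
\low=-2iv^2\frac{\partial}{\partial\bar\tau}=v^2\Big(\frac{\partial}{\partial v}-i\frac{\partial}{\partial u}\Big)
\]
is a derivation which kills holomorphic functions and lowers weights by $2$.

Let $L$ be an even lattice of signature $(b^+,b^-)$. For $\mu\in L'/L$ let $\phi_\mu$ be the characteristic function of $\mu+L\otimes\hat\Z$ in $L\otimes\A_f$. These functions span a space $S_L$, on which we use the bilinear form $\langle\phi_\mu,\phi_\nu\rangle=\delta_{\mu,\nu}$. The Weil representation $\rho_L$ is the unitary representation of $\Mp_2(\Z)$ on $S_L$ in which $(\kzxz{1}{1}{0}{1},1)$ multiplies $\phi_\mu$ by $e(Q(\mu))$, and $S=(\kzxz{0}{-1}{1}{0},\sqrt\tau)$ acts by
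\begin{equation}
\label{eq:weil}
\rho_L(S)\phi_\mu=\frac{e((b^--b^+)/8)}{\sqrt{|L'/L|}}\sum_{\nu\in L'/L}e(-(\mu,\nu))\phi_\nu .
\end{equation}
In even rank it factors through $\Gamma$. A function $F:\H\to S_L$ has weight $\ell$ for $\rho_L$ if $F(\gamma\tau)=j(\tau)^{2\ell}\rho_L(\gamma,j)F(\tau)$ for all $(\gamma,j)\in\Mp_2(\Z)$.

Orthogonal sums of lattices correspond to tensor products. If $L_0\subset L$ has finite index, then $S_L\subset S_{L_0}$ as spaces of functions. Summing \eqref{eq:weil} for $L_0$ over a coset of $L/L_0$, and using $|L_0'/L_0|=[L:L_0]^2|L'/L|$, we see that $\rho_{L_0}$ restricts to $\rho_L$. In this way forms for $L$ are viewed as forms for $L_0$.

For $L\subset V$ of signature $(n,2)$, $z\in\D$, and $h\in H(\A_f)$, the Siegel theta function is defined by
\begin{equation}
\label{eq:theta}
\langle\varphi,\theta_L(\tau,z,h)\rangle=v\sum_{x\in V}\varphi(h^{-1}x)\,e\big(Q(x_{z^\perp})\tau+Q(x_z)\bar\tau\big),\qquad\varphi\in S_L,
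\end{equation}
where $x_z$ and $x_{z^\perp}$ are the orthogonal projections. For a positive definite lattice $P$ of rank $n$ we put
\[
\theta_P(\tau)=\sum_{x\in P'}q^{Q(x)}\phi_x=\sum_{\mu\in P'/P}\sum_{m\geq0}r(m,\mu)q^m\phi_\mu .
\]
By Poisson summation, $\theta_L$ has weight $n/2-1$ for $\rho_L$, and $\theta_P$ has weight $n/2$ for $\rho_P$, see \cite[Theorem 4.1]{Bo}.

The space $H_{1-n/2,\bar\rho_L}$ consists of the smooth functions $f$ of weight $1-n/2$ for $\bar\rho_L$ which are killed by the hyperbolic Laplacian of that weight, and which differ from a finite sum $\sum_{m\leq0}c_mq^m$ by $O(e^{-\eps v})$ as $v\to\infty$. Here and below $\eps$ is some positive number. We use only the two basic properties which enter the statement of the theorem \cite[Section 3]{BF}. First, $f=f^++O(e^{-\eps v})$, where the holomorphic part $f^+$ is a $q$-series, convergent on $\H$, with finitely many negative exponents. Second,
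\begin{equation}
\label{eq:xi}
\low f=v^{1+n/2}\,\overline{\xi(f)},
\end{equation}
where $\xi(f)$ is a holomorphic cusp form of weight $1+n/2$ for $\rho_L$.

\section{The Eisenstein series of weight one}
\label{sect:3}

In this section $N$ is any even lattice in a negative definite rational plane $U$. Put $D=|N'/N|$, $k=\Q(\sqrt{-D})$, and $\chi=\big(\frac{-D}{\cdot}\big)$. We identify $U$ with $k$ so that $Q$ is a negative rational multiple of the norm. Then $G=\SO(U)$ is the group of elements of norm $1$, acting by multiplication. The group $G(\Q)$ is discrete in $G(\A_f)$, and the quotient is compact by the finiteness of the class number. Let $dh$ be the Haar measure giving the quotient volume $1$. We recall two further classical facts.
\begin{enumerate}
\item[(A)] The entire function $L(\chi,s)$ does not vanish at $s=1$ \cite[Chapter VI, Theorem 1]{Se}. We may thus fix $0<\eps_0<1/2$ such that $L(\chi,s+1)$ has no zero in the domain
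\[
\Omega=\{s;\ \Re(s)>0\text{ or }|s|<\eps_0\}.
\]
\item[(B)] A nondegenerate rational ternary quadratic form which is isotropic at all places, with at most one exception, is isotropic over $\Q$ \cite[Chapter IV, Theorem 8 and Corollary 3]{Se}. Applied to $Q(x)-my^2$, this shows that any $m\in\Q^\times$ represented by $U_p=U\otimes\Q_p$ for every \emph{finite} prime $p$ is represented by $U$.
\end{enumerate}

The theta function $\theta_N(\tau,h)$ of $N$ does not depend on $z$, and it is a locally constant function of $h\in G(\Q)\bs G(\A_f)$. Its mean
\begin{equation}
\label{eq:Theta}
\Theta_N(\tau)=\int_{G(\Q)\bs G(\A_f)}\theta_N(\tau,h)\,dh=v\sum_{\mu}\sum_{m}a(m,\mu)\,e(m\bar\tau)\phi_\mu
\end{equation}
is a finite average, and has weight $-1$ for $\rho_N$. Throughout this section, $\mu$ runs over $N'/N$ and $m$ over $Q(\mu)+\Z$. By \eqref{eq:theta},
\begin{equation}
\label{eq:a}
a(m,\mu)=\int_{G(\Q)\bs G(\A_f)}\ \sum_{x\in U,\ Q(x)=m}\phi_\mu(h^{-1}x)\,dh .
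\end{equation}
In particular, $a(0,\mu)=\delta_{\mu,0}$, and $a(m,\mu)=0$ for $m>0$.

For $\Re(s)>1$ we define
\begin{equation}
\label{eq:eis}
E_N(\tau,s)=\sum_{\gamma=\kzxz{*}{*}{c}{d}\in\Gamma_\infty\bs\Gamma}\frac{v^{s/2}}{(c\tau+d)\,|c\tau+d|^{s}}\,\rho_N(\gamma)^{-1}\phi_0 .
\end{equation}
This is the series denoted $E_N(\tau,s;1)$ in \cite{BY}. It has weight $1$ for $\rho_N$. A prime will always denote the derivative in $s$, and $\Gamma(0,x)=\int_x^\infty e^{-y}\,dy/y$.

\subsection{The Fourier expansion}

For $\Re(s)>2$ we introduce the singular series
\[
\sigma(m,\mu,s)=\sum_{c\geq1}B(c)c^{-s},\qquad
B(c)=\frac1{c^2}\sum_{d\in(\Z/c\Z)^\times}\ \sum_{x\in(\mu+N)/cN}e\Big(\frac{d(m-Q(x))}{c}\Big),
\]
which converges because $|B(c)|\leq c$. For $\Re(s)>0$ and real $t$ we put
\[
W(t,s)=\int_\R(y+i)^{-1}(1+y^2)^{-s/2}e(-ty)\,dy .
\]

\begin{lemma}
\label{lem:fourier}
For $\Re(s)>2$ we have
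\begin{equation}
\label{eq:fourier}
E_N(\tau,s)=v^{s/2}\phi_0+v^{-s/2}A(s)+E_*(\tau,s),
\end{equation}
where $A(s)\in S_N$ is independent of $\tau$, and
\begin{equation}
\label{eq:star}
E_*(\tau,s)=\frac{-i\,v^{-s/2}}{\sqrt D}\sum_\mu\sum_{m\neq0}\sigma(m,\mu,s)\,W(mv,s)\,e(mu)\phi_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=\kzxz{*}{*}{c}{d}\in\Gamma$ with $c>0$. At $\tau=-d/c+it$ we have $\Im(\gamma\tau)=1/(c^2t)$, and the transformation law of $\theta_N$ reads
\[
\rho_N(\gamma)^{-1}\big(c^2t\,\theta_N(\gamma\tau,1)\big)=-ic\,t\sum_{x\in N'}e(-dQ(x)/c)\,e^{2\pi tQ(x)}\phi_x .
\]
Let $t\to0$. Then $c^2t\,\theta_N(\gamma\tau,1)\to\phi_0$, and the Riemann sum $t\sum e^{2\pi tQ(x)}$ over any coset of $cN$ tends to $1/(c^2\sqrt D)$. We obtain the well known formula (cf.\ \cite[Proposition 1.6]{Sh})
\[
\rho_N(\gamma)^{-1}\phi_0=\frac{-i}{c\sqrt D}\sum_{x\in N'/cN}e(-dQ(x)/c)\,\phi_x .
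\]
Insert this into \eqref{eq:eis}. Replacing $d$ by $d+cj$ multiplies its $\mu$-component by $e(-jQ(\mu))$, and Poisson summation gives
\[
\sum_{j\in\Z}\frac{e(-jQ(\mu))}{(\tau+d/c+j)\,|\tau+d/c+j|^{s}}=v^{-s}\sum_{m\in Q(\mu)+\Z}W(mv,s)\,e(mu+md/c).
\]
Now sum over $c>0$ and $d\in(\Z/c\Z)^\times$. The terms with $m\neq0$ give $E_*$, and those with $m=0$ have the form $v^{-s/2}A(s)$. The coset with $c=0$ gives $v^{s/2}\phi_0$.
\end{proof}

\begin{lemma}
\label{lem:W}
For $t\neq0$ the function $W(t,s)$ extends holomorphically to $\Omega$. It is $O(|t|^{-j})$ for every integer $j\geq1$, locally uniformly in $s$. Moreover,
\begin{align*}
W(t,0)&=-2\pi i\,e^{-2\pi t}&&\text{if }t>0,\\
W(t,0)&=0,\qquad W'(t,0)=-\pi i\,e^{-2\pi t}\,\Gamma(0,4\pi|t|)&&\text{if }t<0.
\end{align*}
\end{lemma}

\begin{proof}
The $j$-th derivative in $y$ of $(y+i)^{-1}(1+y^2)^{-s/2}$ is $O((1+|y|)^{-1-j-\Re(s)})$. So $j$ integrations by parts give the continuation and the bound. For $t>0$, the value at $s=0$ comes from the residue at $y=-i$.

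For $t<0$ and $0<s<1$, push the path of integration upwards onto the two sides of the cut $\{ix;\ x\geq1\}$. There $(1+y^2)^{-s/2}$ equals $(x^2-1)^{-s/2}$ times $e^{-\pi is/2}$ on the right and $e^{\pi is/2}$ on the left. Hence
\[
W(t,s)=-2i\sin(\pi s/2)\int_1^\infty\frac{e^{2\pi tx}}{(x+1)(x^2-1)^{s/2}}\,dx .
\]
The integral is holomorphic for $\Re(s)<2$, and at $s=0$ it equals $e^{-2\pi t}\Gamma(0,4\pi|t|)$.
\end{proof}

\subsection{The singular series}

The next lemma contains all the arithmetic of the proof. Note that it covers both signs of $m$.

\begin{lemma}
\label{lem:sing}
For $m\neq0$ the function $\sigma(m,\mu,s)$ extends holomorphically to $\Omega$, and it is $O(|m|^7)$ locally uniformly in $s$. There is a constant $C$, independent of $m$ and $\mu$, such that
\[
\frac{\pi}{\sqrt D}\,\sigma(m,\mu,0)=C\,a(m,\mu).
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem $B(c)$ is multiplicative, so $\sigma(m,\mu,s)$ is the product of the factors $\sigma_p(s)=\sum_{j\geq0}B(p^j)p^{-js}$.

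\emph{The local factors.} Let $dx$ be the Haar measure on $U_p=k_p$ with $\vol(N_p)=1$, and $dt$ the one on $\Q_p$ with $\vol(\Z_p)=1$. Then $dx/|Q(x)|_p$ is a Haar measure on $k_p^\times$, and the norm identifies $k_p^\times/G(\Q_p)$ with an open subgroup of $\Q_p^\times$, on which $dt/|t|_p$ is a Haar measure. By the integration formula for quotient groups, there is a Haar measure $d_ph$ on $G(\Q_p)$, depending only on $N$, such that
\[
\int_{U_p}\varphi(x)\,dx=\int_{Q(k_p^\times)}\int_{G(\Q_p)}\varphi(h^{-1}x_t)\,d_ph\,dt
\]
for all integrable $\varphi$. Here $x_t$ is any vector with $Q(x_t)=t$. Let $\delta_p(t)$ be the inner integral for the characteristic function of $\mu+N_p$, and put $\delta_p(t)=0$ for $t\notin Q(k_p^\times)$. Orthogonality of characters modulo $p^j$ gives
\begin{equation}
\label{eq:partial}
\sum_{l=0}^jB(p^l)=p^j\vol\{x\in\mu+N_p;\ Q(x)\in m+p^j\Z_p\}=p^j\int_{m+p^j\Z_p}\delta_p(t)\,dt .
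\end{equation}

Put $M=4D^2|m|$. Since $D\mu\in N$, we have $2Dm\in\Z$, so $M$ is a positive multiple of $2D$. The scalars $\eta\in1+pD\Z_p$ preserve $\mu+N_p$, so $\delta_p(\eta^2t)=\delta_p(t)$. Their squares cover $1+4pD^2\Z_p$. Thus $\delta_p$ is constant on $m+pM\Z_p$, and \eqref{eq:partial} equals $\delta_p(m)$ for all $j\geq1+\ord_p(M)$. This means that
\begin{equation}
\label{eq:local}
B(p^j)=0\quad\text{for }j>1+\ord_p(M),\qquad\text{and}\qquad\sigma_p(0)=\delta_p(m).
\end{equation}

\emph{Continuation.} If $p\nmid M$, the conic $Q(x)=m$ has $p-\chi(p)$ points in $N_p/pN_p$. So $\sigma_p(s)=1-\chi(p)p^{-s-1}$ by \eqref{eq:partial} and \eqref{eq:local}. Therefore
\begin{equation}
\label{eq:euler}
\sigma(m,\mu,s)=\frac1{L(\chi,s+1)}\prod_p\frac{\sigma_p(s)}{1-\chi(p)p^{-s-1}},
\end{equation}
where only the primes $p\mid M$ contribute. By (A) this is holomorphic on $\Omega$. For $\Re(s)>-1/2$, the sum $\prod_{p\mid M}\sigma_p(s)=\sum_{c\mid M^2}B(c)c^{-s}$ is bounded by $M^5$, and $|1-\chi(p)p^{-s-1}|^{-1}<4\leq p^2$. So the product in \eqref{eq:euler} is bounded by $M^7$.

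\emph{The value at $s=0$.} If $U$ does not represent $m$, then $a(m,\mu)=0$. By (B) some $\delta_p(m)$ vanishes, so $\sigma(m,\mu,0)=0$ as well.

Now let $m=Q(x)$ with $x\in U$. For almost all $p$ we have $\mu+N_p=\calO_k\otimes\Z_p$, and $x$ is a unit of this ring. For such $p$, the number $\delta_p(m)$ is the volume of the group of its units of norm $1$. As $\delta_p(m)=1-\chi(p)/p$ for $p\nmid M$, the product of the measures $(1-\chi(p)/p)^{-1}d_ph$ is a Haar measure on $G(\A_f)$. It is thus equal to $C_0\,dh$, with $C_0$ depending only on $N$. From \eqref{eq:local} and \eqref{eq:euler} we get
\[
L(\chi,1)\,\sigma(m,\mu,0)=C_0\int_{G(\A_f)}\phi_\mu(h^{-1}x)\,dh .
\]
The group $G(\Q)$ acts simply transitively on the vectors of $U$ with $Q=m$. So \eqref{eq:a} unfolds to the integral on the right.
\end{proof}

\subsection{The derivative at $s=0$}

Put $\tau_0=e^{\pi i/3}$ and $v_0=\Im(\tau_0)$.

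\begin{lemma}
\label{lem:const}
Let $F$ have weight $\ell=\pm1$ for $\rho_N$, and write $F(\tau)=F_0(v)+F_*(\tau)$, where $F_0$ depends only on $v$. Put $R=\tau_0^\ell\rho_N(S)$. Then $1-R$ is invertible, and
\[
F_0(v_0)=(1-R)^{-1}\big(RF_*(\tau_0)-F_*(-1/\tau_0)\big).
\]
In particular, $F_*=0$ implies $F_0(v_0)=0$.
\end{lemma}

\begin{proof}
Since $\rho_N(S)^4=1$, the operator $R^4$ is the scalar $\tau_0^{4\ell}\neq1$. So $1$ is not an eigenvalue of $R$. The points $\tau_0$ and $-1/\tau_0$ have the same imaginary part, and the formula is a rearrangement of $F(-1/\tau_0)=RF(\tau_0)$.
\end{proof}

\begin{proposition}
\label{prop:eis}
The series $E_N(\tau,s)$ extends holomorphically to $s\in\Omega$. On $\calF$ it grows at most polynomially in $v$, locally uniformly in $s$. We have $E_N(\tau,0)=0$ and
\begin{equation}
\label{eq:deriv}
E_N'(\tau,0)=\calE_N(\tau)+\log(v)\phi_0-\sum_\mu\sum_{m<0}a(m,\mu)\,\Gamma(0,4\pi|m|v)\,q^m\phi_\mu ,
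\end{equation}
where $\calE_N(\tau)=\sum_\mu\sum_{m\geq0}\kappa(m,\mu)q^m\phi_\mu$ is holomorphic on $\H$. Moreover, $\low E_N'(\tau,0)=\Theta_N(\tau)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:W} with $j=9$ and Lemma \ref{lem:sing}, the series \eqref{eq:star} converges locally uniformly on $\H\times\Omega$. It is bounded on $\calF$, locally uniformly in $s$. For $\Re(s)>2$, Lemma \ref{lem:const} expresses $v_0^{s/2}\phi_0+v_0^{-s/2}A(s)$ through $E_*(\tau_0,s)$ and $E_*(-1/\tau_0,s)$. Hence $A(s)$ extends holomorphically to $\Omega$. Now \eqref{eq:fourier} gives the continuation of $E_N$ and its growth, and the transformation law persists on $\Omega$.

At $s=0$ every term of \eqref{eq:star} vanishes. For $m>0$ the singular series is zero, because $a(m,\mu)=0$. For $m<0$ the factor $W(mv,0)$ is zero. So Lemma \ref{lem:const} gives $A(0)=-\phi_0$, that is, $E_N(\tau,0)=0$.

We now differentiate \eqref{eq:fourier} term by term. With the values from Lemmas \ref{lem:W} and \ref{lem:sing} we find
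\[
E_N'(\tau,0)=\calE_N(\tau)+\log(v)\phi_0-C\sum_\mu\sum_{m<0}a(m,\mu)\,\Gamma(0,4\pi|m|v)\,q^m\phi_\mu,
\]
where
\[
\calE_N(\tau)=A'(0)-\frac{2\pi}{\sqrt D}\sum_\mu\sum_{m>0}\sigma'(m,\mu,0)\,q^m\phi_\mu .
\]
The coefficients $Ca(m,\mu)$ and $\sigma'(m,\mu,0)$ are $O(|m|^7)$, the latter by Cauchy's estimate. So we may apply $\low$ termwise. Since $\low\log v=v$ and $\low\big(\Gamma(0,4\pi|m|v)q^m\big)=-v\,e(m\bar\tau)$ for $m<0$, comparison with \eqref{eq:Theta} yields
\[
\low E_N'(\tau,0)-C\,\Theta_N(\tau)=(1-C)\,v\,\phi_0 .
\]
The left hand side has weight $-1$ for $\rho_N$. A last application of Lemma \ref{lem:const} gives $C=1$.
\end{proof}

By \eqref{eq:deriv}, $\kappa(m,\mu)$ is the limit as $v\to\infty$ of the coefficient of $q^m\phi_\mu$ in $E_N'(\tau,0)-\log(v)\phi_0$, and this limit is $0$ for $m<0$. So $\calE_N$ is the holomorphic part as defined in \cite{BY}.

\section{CM values of automorphic Green functions}
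\label{sect:4}

We return to the notation of the introduction. For $f\in H_{1-n/2,\bar\rho_L}$, the value $\Phi(z,h,f)$ is the constant term of the Laurent expansion at $s=0$ of
\begin{equation}
\label{eq:reg}
\lim_{Y\to\infty}\int_{\calF_Y}\langle f(\tau),\theta_L(\tau,z,h)\rangle\,v^{-s}\,d\mu(\tau),
\end{equation}
continued from large $\Re(s)$. That it exists at the points of $Z(U)$ will be seen below. Each point of $Z(U)$ has multiplicity $2/w$, where $w=\#(T(\Q)\cap K_T)$. Thus
\[
\Phi(Z(U),f)=\frac2w\sum_{\pm}\ \sum_{h\in T(\Q)\bs T(\A_f)/K_T}\Phi(z_U^\pm,h,f).
\]

The Haar measure on $T(\A_f)$ is the one for which $T(\Q)\bs T(\A_f)$ has volume $1$. This is the normalization of \cite{BY}, where the volume appears as the product of $2$ for $G$ and $1/2$ for the scalars. Each double coset in the sum then has measure $\vol(K_T)/w$. The group $T(\A_f)=(k\otimes\A_f)^\times$ acts through $h\mapsto h/\bar h$, which maps it onto $G(\A_f)$ by Hilbert's Theorem 90. Since \eqref{eq:theta} does not depend on the orientation of $z$, we get
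\begin{equation}
\label{eq:mean}
\Phi(Z(U),f)=\frac4{\vol(K_T)}\int_{G(\Q)\bs G(\A_f)}\Phi(z_U^+,h,f)\,dh .
\end{equation}

From now on we view forms for $L$ as forms for the sublattice $P\oplus N$, as in Section \ref{sect:2}. For a cusp form $g=\sum_{\mu}\sum_{m>0}b(m,\mu)q^m\phi_\mu$ of weight $1+n/2$ for $\rho_L$, and for large $\Re(s)$, the Rankin $L$-function is
\[
L(g,U,s)=(4\pi)^{-(s+n)/2}\,\Gamma\big(\tfrac{s+n}2\big)\sum_{m>0}\sum_{\mu\in P'/P}r(m,\mu)\,\overline{b(m,\mu)}\,m^{-(s+n)/2}.
\]

\begin{lemma}
\label{lem:rankin}
The function $L(g,U,s)$ extends holomorphically to $\Omega$, vanishes at $s=0$, and satisfies
\[
L'(g,U,0)=\int_\calF\langle\bar g,\theta_P\otimes E_N'(\tau,0)\rangle\,v^{1+n/2}\,d\mu(\tau).
\]
\end{lemma}

\begin{proof}
For large $\Re(s)$, unfolding the sum \eqref{eq:eis} gives
\[
\int_\calF\langle\bar g,\theta_P\otimes E_N(\tau,s)\rangle\,v^{1+n/2}\,d\mu(\tau)
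=\int_0^\infty\!\!\int_0^1\langle\bar g,\theta_P\otimes\phi_0\rangle\,v^{(s+n)/2}\,\frac{du\,dv}{v}=L(g,U,s).
\]
Since $g$ decays exponentially, the assertions follow from Proposition \ref{prop:eis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Define $F:\H\to S_N$ by $\langle F,\varphi\rangle=\langle f,\theta_P\otimes\varphi\rangle$ for $\varphi\in S_N$. Define $F^+$ in the same way from $f^+$, and write
\[
F^+=\sum_{\mu\in N'/N}\ \sum_{m\gg-\infty}\alpha(m,\mu)q^m\phi_\mu,\qquad\alpha_0=\alpha(0,0).
\]
Then $F=F^++O(e^{-\eps v})$. The right hand side of \eqref{eq:theta} involves only the function $\varphi$ and not the lattice. Splitting the sum according to $V=U^\perp\oplus U$, we therefore have, for $h\in G(\A_f)$,
\[
\langle f,\theta_L(\tau,z_U^+,h)\rangle=\langle F,\theta_N(\tau,h)\rangle .
\]

On integrating over $u$, a term $v\,e(-m\bar\tau)$ of $\theta_N$, where $m\geq0$, pairs only with the term $q^m$ of $F^+$, and the product is $ve^{-4\pi mv}$. Hence
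\[
\int_0^1\langle F,\theta_N(\tau,h)\rangle\,du=\alpha_0v+O(e^{-\eps v}).
\]
So the region $v\geq1$ contributes to \eqref{eq:reg} an entire function of $s$ plus $\alpha_0\int_1^\infty v^{-s-1}dv=\alpha_0/s$, and the regularization discards the last term. In other words, $\Phi(z_U^+,h,f)$ is the limit of $\int_{\calF_Y}\langle F,\theta_N(\tau,h)\rangle\,d\mu(\tau)-\alpha_0\log Y$. Taking the finite average \eqref{eq:mean}, we obtain
\begin{equation}
\label{eq:limit}
\frac{\vol(K_T)}4\,\Phi(Z(U),f)=\lim_{Y\to\infty}\Big[\int_{\calF_Y}\langle F,\Theta_N\rangle\,d\mu(\tau)-\alpha_0\log Y\Big].
\end{equation}

Consider the scalar function $\Psi=\langle F,E_N'(\tau,0)\rangle=\langle f,\theta_P\otimes E_N'(\tau,0)\rangle$, which has weight $2$ for $\Gamma$. By Proposition \ref{prop:eis} and \eqref{eq:xi},
\begin{equation}
\label{eq:leibniz}
\langle F,\Theta_N\rangle=\low\Psi-\langle\overline{\xi(f)},\theta_P\otimes E_N'(\tau,0)\rangle\,v^{1+n/2}.
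\end{equation}
By Lemma \ref{lem:rankin}, the last term contributes $-L'(\xi(f),U,0)$ to \eqref{eq:limit}.

The form $\Psi\,d\tau$ is $\Gamma$-invariant, and $d(\Psi\,d\tau)=-\low\Psi\,d\mu(\tau)$. In Stokes' theorem for $\calF_Y$ all boundary pieces cancel except the top edge, which is traversed from right to left. Using \eqref{eq:deriv} we find
\begin{align*}
\int_{\calF_Y}\low\Psi\,d\mu(\tau)&=\int_0^1\Psi(u+iY)\,du\\
&=\CT\langle F^+,\calE_N\rangle+\alpha_0\log Y\\
&\qquad-\sum_\mu\sum_{m>0}\alpha(m,\mu)\,a(-m,\mu)\,\Gamma(0,4\pi mY)+O(e^{-\eps Y}).
\end{align*}
The double sum converges absolutely, and the absolute value of each term decreases to $0$ as $Y\to\infty$. So the sum tends to $0$. Consequently the limit \eqref{eq:limit} equals
\[
\CT\langle f^+,\theta_P\otimes\calE_N\rangle-L'(\xi(f),U,0),
\]
as claimed.
\end{proof}

\begin{remark}
\label{rem:sign}
The sign of the $L$-term is dictated by the Leibniz rule \eqref{eq:leibniz}. The opposite sign in \cite{BY} arises from taking $\bar\partial f\wedge d\tau$ to be $\low f\,d\mu(\tau)$ rather than $-\low f\,d\mu(\tau)$.
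\end{remark}

\end{document}
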